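\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\es}{\emptyset}

\begin{document}

\begin{center}
{\large\bf Planar flows and relations of arbitrary degree over semirings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.}
Flows in a weighted planar acyclic digraph generate analogues of matrix minors over any commutative semiring. Danilov, Karzanov and Koshevoy characterized the universal quadratic relations on these functions by counting planar matchings. We give a criterion for relations of every degree, with coefficients in any commutative semiring: for each type of relation, one finite family of planar webs decides validity. In degree at most four the reduced webs form such a family, and they also decide coefficientwise inequalities. From degree nine on they do not suffice. We also show that, in contrast to the case of rings, the relations of bounded degree do not imply all the others.
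\end{quote}

\section{Introduction}

The subject of this paper is the polynomial relations on functions generated by planar flows over a commutative semiring. The quadratic ones were characterized by Danilov, Karzanov and Koshevoy~\cite{DKK}. Our aim is a criterion that applies in all degrees and to coefficients from any commutative semiring.

Over a ring, degree two is decisive. The minors of a matrix are Pl\"ucker coordinates, and the ideal of homogeneous relations among them is generated by quadrics. However, deriving a relation from the quadrics uses subtraction. We will see that without subtraction new relations appear in arbitrarily high degrees.

All semirings below are commutative, with $1$ and an absorbing $0$, and their operations are written as sum and product. We put $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,\ldots\}$. The Boolean semiring $\{0,1\}$, where $1+1=1$, is denoted by $\B$.

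A \emph{planar network} is a finite acyclic digraph $G$ drawn in a disc, with \emph{sources} $s_1,\ldots,s_n$ on the lower half of the boundary and \emph{sinks} $t_1,\ldots,t_{n'}$ on the upper half. Both kinds of \emph{terminals} are numbered from left to right. For $I\subseteq[n]$ and $I'\subseteq[n']$ of equal size, an \emph{$(I|I')$-flow} is a system of vertex-disjoint directed paths from the sources indexed by $I$ to the sinks indexed by $I'$. A weighting $w$ of the vertices by elements of a semiring $S$ defines the \emph{flow-generated function}, or \emph{FG-function},
\[
 f(I|I')=\sum_{\phi}\prod_{v\in\phi}w(v),
\]
the sum being over all $(I|I')$-flows $\phi$. If $S$ is a ring, these values are the minors of a matrix~\cite{Li}.

A \emph{type} consists of a degree $d\ge2$ and vectors $\mu\in[d-1]^m$ and $\mu'\in[d-1]^{m'}$ such that $\delta=(\sum\mu_i-\sum\mu'_j)/d$ is an integer. A \emph{term} of this type is a sequence $\omega=((A_1,A'_1),\ldots,(A_d,A'_d))$, where $A_k\subseteq[m]$, $A'_k\subseteq[m']$ and $|A_k|-|A'_k|=\delta$, each $i$ lies in exactly $\mu_i$ of the sets $A_k$, and each $j$ lies in exactly $\mu'_j$ of the sets $A'_k$. Let $\Omega$ be the set of terms.

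Take disjoint $X,Y\subseteq[n]$ and disjoint $X',Y'\subseteq[n']$ with $|Y|=m$, $|Y'|=m'$ and $|X'|-|X|=\delta$. Let $\gamma\colon[m]\to Y$ and $\gamma'\colon[m']\to Y'$ be the increasing bijections, and put
\[
 f(\omega)=\prod_{k=1}^d f\bigl(X\cup\gamma(A_k)\,\big|\,X'\cup\gamma'(A'_k)\bigr).
\]
A \emph{pattern} over a semiring $K$ is a function $\Omega\to K$. Two patterns $\alpha,\beta$ give the relation
\begin{equation}\label{rel}
 \sum_{\omega\in\Omega}\alpha(\omega)f(\omega)=\sum_{\omega\in\Omega}\beta(\omega)f(\omega).
\end{equation}

\noindent{\bf Definition 1.} Relation \eqref{rel} is \emph{stable over $K$} if it holds for every semiring $S$ equipped with a homomorphism $K\to S$, every network weighted in $S$, and all $X,Y,X',Y'$ as above.
\medskip

Stability over $\N$ means validity over all semirings, and for $d=2$ this is the notion studied in~\cite{DKK}. Stability over $\B$ means validity over all idempotent semirings. In that case inequalities are included, since $P\le Q$ can be written as $P+Q=Q$.

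The main theorem of~\cite{DKK} says that a quadratic relation is stable over $\N$ if and only if each planar matching is counted equally often by its two sides. We replace matchings by \emph{webs}, which are plane bipartite graphs with edge multiplicities, and call $\alpha,\beta$ \emph{balanced} on a web if they give the same weighted count of its colorings. Our main result (Theorem~\ref{main}) is that
\smallskip

\emph{each type has one finite family of webs such that, for every semiring $K$, relation \eqref{rel} is stable over $K$ if and only if $\alpha,\beta$ are balanced on this family.}
\smallskip

For $d\le4$ the family is explicit: it consists of the webs whose graphs are reduced in the sense of Postnikov~\cite{Po}. It is natural to expect this in all degrees, but we show that it is false for every $d\ge9$ (Theorem~\ref{red}). For general $d$ our proof of finiteness is not constructive. A suitable family can, however, be computed once $X,Y,X',Y'$ are given.

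The closest earlier work is that of Fraser, Lam and Le~\cite{FLL}, who expand products of $d$ Pl\"ucker coordinates in webs and derive the linear relations among webs from Postnikov's moves. We use both ideas. When addition in $K$ is cancellative, finiteness is a matter of linear algebra and is in substance contained in~\cite{FLL}. For $d=2,3$ there are web bases in which every web has nonnegative coordinates~\cite{Ku}. They were applied to minors by Rhoades and Skandera~\cite{RS}, Pylyavskyy~\cite{Py} and Lam~\cite{La}, and our criterion for $d\le3$ can be deduced from these works. For $d=4$ a web basis was found in~\cite{GPPSS}, but the reduction to it involves subtraction. The sequels \cite{DK,DKK2} to~\cite{DKK} treat quantum minors and inequalities, both in degree two. To our knowledge, the results below for $d\ge4$ and noncancellative $K$, the criterion for quartic inequalities, and Theorem~\ref{indep} are new.

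Section~\ref{sec:flows} turns systems of $d$ flows into webs. Section~\ref{sec:bal} states the main theorems and proves sufficiency in Theorem~\ref{main}. Section~\ref{sec:ex} gives examples, among them relations that do not follow from those of smaller degree. Necessity is proved in Section~\ref{sec:nec}. Section~\ref{sec:red} deals with reduced webs and lists what remains open. The Appendix contains the algorithm.

\section{Flows and multiple flows}\label{sec:flows}

Fix a type, a weighted network $G$, and sets $X,Y,X',Y'$. As in~\cite{DKK}, we attach a pendant edge to each terminal from outside and move the terminal to its free end, which gets weight $1$. This does not change $f$, and now no path passes through a terminal.

A \emph{$d$-fold flow} for $\omega$ is a sequence of $d$ flows, one for each factor of $f(\omega)$. Its \emph{load} $\xi$ assigns to each edge the number of these flows that use it. For a nonterminal vertex $v$, let $\xi(v)$ be the total load of the edges entering $v$. If $N_\xi(\omega)$ is the number of $d$-fold flows for $\omega$ with load $\xi$, then
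\begin{equation}\label{expand}
 f(\omega)=\sum_\xi N_\xi(\omega)\,w^\xi,\qquad w^\xi=\prod_v w(v)^{\xi(v)}.
\end{equation}
Here $\xi$ runs over the loads of the $d$-fold flows for all terms.

Record on each edge $e$ the set $C(e)\subseteq[d]$ of indices of the flows using it. Since $G$ is acyclic, the $d$-fold flows with load $\xi$ correspond to the assignments with $|C(e)|=\xi(e)$ such that
\begin{equation}\label{cons}
\parbox{0.82\textwidth}{at each nonterminal vertex, the sets on the entering edges are pairwise disjoint, so are the sets on the leaving edges, and the two unions coincide.}
\end{equation}

Let $G_\xi$ be the subgraph formed by the edges of positive load, and let $v_1,\ldots,v_q$ be its nonterminal vertices in a topological order. For $0\le j\le q$, let $D_j$ be the set of edges of $G_\xi$ that go from a source or from one of $v_1,\ldots,v_j$ to one of the remaining vertices. The following property of planar networks is standard.

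\begin{lemma}\label{sweep}
The edges of $G_\xi$ entering $v_j$ are consecutive around $v_j$. The sets $D_j$ can be linearly ordered so that $D_0$ follows the order of the sources, $D_q$ follows that of the sinks, and $D_j$ arises from $D_{j-1}$ by replacing a consecutive block, formed by the edges entering $v_j$, with the edges leaving $v_j$.
\end{lemma}

\begin{proof}
Outside the disc, merge the sources into a vertex $\sigma$ and the sinks into a vertex $\tau$, and add an edge $\sigma\tau$. Every $v_j$ lies on a directed path from $\sigma$ to $\tau$. Hence both $\{\sigma,v_1,\ldots,v_j\}$ and its complement induce connected subgraphs. Contract the first set, and order $D_j$ by going around the resulting vertex, starting from the added edge.

Now contract $\{\sigma,v_1,\ldots,v_{j-1}\}$ into $\sigma$ and $\{v_{j+1},\ldots,v_q,\tau\}$ into $\tau$, deleting loops. We get a plane graph on the vertices $\sigma,v_j,\tau$. A closed curve formed by two edges $\sigma v_j$ has all edges incident with $\tau$ on one side. So the edges $\sigma v_j$ are consecutive around both $\sigma$ and $v_j$. Contracting them gives the assertion.
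\end{proof}

A \emph{web} of the given type is a pair $W=(H,x)$ as follows. The graph $H$ is bipartite, may have parallel edges, and is drawn in a disc. On the boundary it has black vertices $s_1,\ldots,s_m$ and white vertices $t_1,\ldots,t_{m'}$, of degree one and placed like terminals. Its other vertices are called \emph{inner}. The edge \emph{multiplicities} $x(e)\in[d-1]$ sum to $d$ at each inner vertex, and they equal $\mu_i$ at $s_i$ and $\mu'_j$ at $t_j$.

A \emph{coloring} of $W$ assigns to each edge $e$ an $x(e)$-element subset of $[d]$ so that the sets at each inner vertex partition $[d]$. It has \emph{boundary} $\omega$ if color $k$ occurs at $s_i$ exactly for $i\in A_k$, and at $t_j$ exactly for $j\in A'_k$. We denote the number of colorings with boundary $\omega$ by $c_W(\omega)$, so that $c_W\in\N^\Omega$.

If multiplicities $0$ or $d$ arise in a construction, we \emph{prune}: delete the edges of multiplicity $0$, and delete those of multiplicity $d$ together with their ends. This does not affect the numbers of colorings.

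Each color class is a matching that covers all inner vertices. Attach an indeterminate $y_e$ to each edge. Let $g_H(A|A')$ be the sum of the products $\prod_{e\in M}y_e$ over the matchings $M$ that cover exactly the inner vertices, the $s_i$ with $i\in A$, and the $t_j$ with $j\in A'$. Then
\begin{equation}\label{coef}
 c_W(\omega)\ \text{ is the coefficient of }\ y^x=\prod_e y_e^{x(e)}\ \text{ in }\ \prod_{k=1}^d g_H(A_k|A'_k).
\end{equation}

\begin{lemma}\label{toweb}
For each load $\xi$ there is a web $W$ with $N_\xi(\omega)=c_W(\omega)$ for all $\omega$.
\end{lemma}

\begin{proof}
Split each nonterminal vertex $v$ of $G_\xi$ into a white vertex $v'$, which keeps the entering edges, and a black vertex $v''$, which keeps the leaving ones. Join them by an edge of multiplicity $d-\xi(v)$, and give each old edge $e$ multiplicity $\xi(e)$. Make the sources black and the sinks white. The graph is bipartite, and it is plane by Lemma~\ref{sweep}.

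An assignment satisfying \eqref{cons} extends uniquely to a coloring, the edge $v'v''$ receiving the colors that avoid $v$. Every coloring arises in this way. Pruning removes the terminals in $X$ and $X'$ and leaves the required web.
\end{proof}

\section{Balanced patterns}\label{sec:bal}

For a pattern $\alpha$ over $K$ and a web $W$, put
\[
 \alpha(W)=\sum_{\omega\in\Omega}c_W(\omega)\,\alpha(\omega)\in K.
\]

\noindent{\bf Definition 2.} Patterns $\alpha,\beta$ are \emph{balanced} on a family $\T$ of webs if $\alpha(W)=\beta(W)$ for all $W\in\T$.

\begin{theorem}\label{main}
For each type there is a finite family $\T$ of webs such that, for every semiring $K$ and all patterns $\alpha,\beta$ over $K$, the following are equivalent:

{\rm(i)} relation \eqref{rel} is stable over $K$;

{\rm(ii)} $\alpha,\beta$ are balanced on $\T$.
\end{theorem}

The next theorem concerns the choice of $\T$. It refers to the family $\R$ of reduced webs of the given type. This family is defined in Section~\ref{sec:red} and is finite up to contractions that preserve $c_W$.

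\begin{theorem}\label{red}
{\rm(a)} If $d\le4$, then Theorem~\ref{main} holds with $\T=\R$.

{\rm(b)} For every $d$, the equivalence holds with $\T=\R$ if addition in $K$ is cancellative.

{\rm(c)} If $d\ge9$ and $\mu=\mu'=(2,d-2,2)$, then there are patterns over $\B$ that are balanced on $\R$ but do not give a stable relation.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is proved in Section~\ref{sec:nec}, for all webs at once. The converse follows from the two propositions below.

\begin{prop}\label{suff}
If $\alpha,\beta$ are balanced on all webs, then \eqref{rel} is stable over $K$.
\end{prop}

\begin{proof}
For each load $\xi$, let $W_\xi$ be the web from Lemma~\ref{toweb}. By \eqref{expand}, the two sides of \eqref{rel} equal $\sum_\xi\alpha(W_\xi)w^\xi$ and $\sum_\xi\beta(W_\xi)w^\xi$.
\end{proof}

In a general semiring nothing can be cancelled, so it is not enough to choose webs whose vectors $c_W$ span all the others linearly. We use Hilbert's basis theorem instead, as in the known proofs of R\'edei's theorem on commutative monoids~\cite{Fr} and of Ehrenfeucht's conjecture on test sets~\cite{AL}.

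\begin{prop}\label{fin}
There is a finite family $\T$, depending only on the type, such that any two patterns over any semiring that are balanced on $\T$ are balanced on all webs.
\end{prop}

\begin{proof}
Consider the polynomial ring over $\Q$ in the variables $y_\omega,z_\omega$, $\omega\in\Omega$. Let $J$ be the ideal generated by the binomials
\[
 y^{c_W}-z^{c_W}=\prod_\omega y_\omega^{c_W(\omega)}-\prod_\omega z_\omega^{c_W(\omega)}
\]
of all webs $W$. Choose a finite family $\T$ whose binomials generate $J$.

Given $K,\alpha,\beta$, form the monoid algebra of $(K,+)$ over $\Q$. It has a basis $\{\langle\kappa\rangle:\kappa\in K\}$ with $\langle\kappa\rangle\langle\kappa'\rangle=\langle\kappa+\kappa'\rangle$. The ring homomorphism $y_\omega\mapsto\langle\alpha(\omega)\rangle$, $z_\omega\mapsto\langle\beta(\omega)\rangle$ sends the binomial of $W$ to $\langle\alpha(W)\rangle-\langle\beta(W)\rangle$. This vanishes exactly when $\alpha(W)=\beta(W)$. If $\alpha,\beta$ are balanced on $\T$, the homomorphism annihilates $J$, and hence the binomial of every web.
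\end{proof}

\section{Examples of stable relations}\label{sec:ex}

We abbreviate $\{1,2\}$ to $12$, and so on. Relations are displayed for the smallest index sets.
\medskip

\noindent{\bf 1.} Let $d=2$. All inner vertices of a web have degree two, so the web consists of $h$ cycles and of paths that form a planar perfect matching $M$ on the boundary vertices. The two colors alternate along each path. Call $M$ \emph{feasible} for $\omega$ if $\omega$ gives different colors to the ends of each pair $s_is_j$ or $t_it_j$ in $M$, and equal colors to the ends of each pair $s_it_j$. Then $c_W(\omega)=2^h$ if $M$ is feasible for $\omega$, and $c_W(\omega)=0$ otherwise. Thus $\T$ can be taken to be the set of planar matchings, and for $K=\N$ we recover the main theorem of~\cite{DKK}.

For instance, put
\begin{align*}
 u&=f(1|2)f(23|13),& a&=f(1|3)f(23|12),\\
 v&=f(2|1)f(13|23),& b&=f(3|1)f(12|23),
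\end{align*}
and consider three of the five planar matchings on six terminals:
\[
 M_0=\{s_1s_2,t_1t_2,s_3t_3\},\quad M_1=\{s_1s_2,t_2t_3,s_3t_1\},\quad M_2=\{s_2s_3,t_1t_2,s_1t_3\}.
\]
The feasible matchings are $M_0,M_1$ for $u$; only $M_1$ for $a$; $M_0,M_2$ for $v$; and only $M_2$ for $b$. So the relation $u+b=v+a$ is stable over $\N$.
\medskip

\noindent{\bf 2.} Put $p=f(2|2)$ and
\begin{gather*}
 F=f(12|23)f(23|12)f(\es|\es),\\
 U=f(1|2)f(2|1)f(23|23),\qquad V=f(3|2)f(2|3)f(12|12).
\end{gather*}
The three-term relations of Pl\"ucker and Dodgson type from~\cite{DKK} include
\begin{equation}\label{three}
\begin{aligned}
 p\,f(23|13)&=f(2|1)f(23|23)+f(2|3)f(23|12),\\
 f(1|2)f(2|3)&=f(12|23)f(\es|\es)+p\,f(1|3).
\end{aligned}
\end{equation}
Multiplying the first by $f(1|2)$ and applying the second gives the stable cubic relation
\begin{equation}\label{cubic}
 pu=U+F+pa.
\end{equation}
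The reflection $i\mapsto4-i$ of all indices fixes $p$ and $F$ and exchanges $U$ with $V$, which gives a companion relation. Both will be used in Section~\ref{sec:red}.
\medskip

\noindent{\bf 3.} Relation \eqref{cubic} is a consequence of quadratic ones. We now give relations that are not. For $k\ge2$, consider the following relation of degree $2k$:
\begin{multline}\label{high}
 \sum_{j\ \rm even}\binom kj u^{k-j}v^j+\sum_{j\ \rm odd}\binom kj a^{k-j}b^j\\
 =\sum_{j\ \rm odd}\binom kj u^{k-j}v^j+\sum_{j\ \rm even}\binom kj a^{k-j}b^j.
\end{multline}
A relation \emph{follows} from a set of relations if every function $f$, with values in any semiring, that satisfies this set also satisfies the relation. Here $f$ need not be flow-generated.

\begin{theorem}\label{indep}
Relation \eqref{high} is stable over $\N$. It does not follow from the relations of degree less than $2k$ that are stable over $\N$, taken with all choices of $X,Y,X',Y'$.
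\end{theorem}

\begin{proof}
Give the vertices of a network indeterminate weights. In the ring of integer polynomials, the two sides differ by $(u-v)^k-(a-b)^k$, which is zero by item~1. So they are equal as polynomials over $\N$, and stability follows by specialization.

For the second assertion, regard the $f(I|I')$ as free variables of a polynomial semiring over $\N$, and take its quotient by the congruence that the relations of smaller degree generate. If \eqref{high} follows from them, then its left side can be turned into its right side by a sequence of steps. Each step replaces a subsum $R=hP$ by $R'=hQ$, where $h$ is a monomial and $P=Q$ is one of those relations, read in either direction. We show that $R'=R$ for every step applied to the left side. This suffices, since the two sides are different polynomials.

The minors of any real matrix form an FG-function~\cite[Appendix]{DKK}, so $R$ and $R'$ agree on them. If $R=0$, evaluation at a totally positive matrix gives $R'=0$. Let $R\ne0$. The monomials of $R'$ then have degree $2k$, use each of $1,2,3$ exactly $k$ times as a source and $k$ times as a sink, and use no other index. Also $h\ne1$, so the monomials of $R$ have a common variable. Therefore $R$ is a polynomial either in $u,v$ alone or in $a,b$ alone.

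In the first case take
\[
 Z=\begin{pmatrix}4&1&1\\1&3/2&2\\1&2&3\end{pmatrix},\qquad
 Z'=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}.
\]
In the second case take
\[
 Z=\begin{pmatrix}3&2&1\\2&3&2\\1&2&3\end{pmatrix},\qquad
 Z'=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
\]
In each case all minors of $Z$ are positive. The empty minor and the four minors that make up $u,v$ (respectively $a,b$) equal $1$ for both $Z$ and $Z'$. The matrix $Z'$ has just three other nonzero minors, all equal to $\pm1$. In the first case they are $(3|3)$, $(12|12)$, $(123|123)$, with values $3,5,3/2$ for $Z$. In the second they are $(2|2)$, $(13|13)$, $(123|123)$, with values $3,8,8$ for $Z$.

Thus every minor other than the five distinguished ones is strictly smaller in absolute value for $Z'$ than for $Z$. Since $R'(Z)=R(Z)=R(Z')=R'(Z')$ and the coefficients of $R'$ are nonnegative, $R'$ involves only those five minors.

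Counting the occurrences of the three sources now shows that each monomial of $R'$ is of the form $u^{k-j}v^j$ (respectively $a^{k-j}b^j$). These are linearly independent functions of a matrix, because $u/v$ and $a/b$ are not constant. Hence $R'=R$.
\end{proof}

In particular, the subsemiring generated by the minors of a generic $3\times3$ matrix has no finite set of homogeneous defining relations: the proof used only that $P=Q$ is homogeneous and holds for matrix minors.

\section{Necessity of the balancedness}\label{sec:nec}

We show that the vector $c_W$ of any web can be read off from a network. The construction is a version of the ladder presentation of webs in~\cite{CKM}.

\begin{lemma}\label{real}
For each web $W$ there are a network whose weights are indeterminates and units, sets $X,Y,X',Y'$, and a monomial whose coefficient in $f(\omega)$ is $c_W(\omega)$ for all $\omega\in\Omega$.
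\end{lemma}

\begin{proof}
We build a network together with a load $\xi$.

\emph{Step 1.} Draw $W$ in a rectangle, with the $s_i$ on the bottom side and the $t_j$ on the top side. By twisting small neighborhoods of the inner vertices, arrange that exactly one edge goes up from each white inner vertex and exactly one goes down from each black inner vertex. We may assume that the edges are polygonal and in general position.

Traverse each edge $e$ from its black end to its white end, and cut it at the local extrema of the height. Give the ascending pieces load $x(e)$ and the descending pieces load $d-x(e)$. Then direct all pieces upwards.

Given a coloring of $W$, put the set of colors of $e$ on its ascending pieces and the complementary set on its descending pieces. At an inner vertex of $W$, the partition condition becomes exactly condition \eqref{cons}. The pieces at the terminals are ascending, so they keep their colors.

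\emph{Step 2.} Join each local minimum to a new source on the bottom side by a vertical edge. Likewise join each local maximum to a new sink on the top side. Direct these edges upwards and give them load $d$. Condition \eqref{cons} at an extremum now says that the two pieces meeting there carry complementary sets.

\emph{Step 3.} Suppose that a vertical edge crosses a piece of load $l$. Choose points $q^-$ and $q^+$ on the vertical edge, just below and just above the crossing. Let the piece end at $q^+$ and resume from $q^-$, and give the segment $q^-q^+$ load $d-l$. This removes the crossing. By \eqref{cons} at $q^-$ and $q^+$, both parts of the piece carry the complement of the set on $q^-q^+$. So an assignment of sets extends uniquely through the crossing and leaves it unchanged.

After treating all crossings we have a plane digraph, which is acyclic because all its edges go upwards. Let $Y,Y'$ index the old terminals and $X,X'$ the new ones. Conservation of the load gives $|X'|-|X|=\delta$. The assignments satisfying \eqref{cons} correspond bijectively to the colorings of $W$, with the same boundary. Hence $N_\xi=c_W$.

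Finally, insert into each edge $e$ a vertex with its own indeterminate weight $y_e$, and give all other vertices weight $1$. By \eqref{expand}, the coefficient of $\prod_e y_e^{\xi(e)}$ in $f(\omega)$ is $N_\xi(\omega)$.
\end{proof}

Suppose that \eqref{rel} is stable over $K$. Apply it to this network, with $S$ the polynomial semiring $K[y]$. Comparing coefficients gives $\alpha(W)=\beta(W)$. This completes the proof of Theorem~\ref{main}.

\section{Reduced webs}\label{sec:red}

The \emph{faces} of a web graph $H$ are the components of its complement in the disc. We use two moves.
\begin{itemize}
\item[(M1)] Let a face be bounded by a cycle $v_1v_2v_3v_4$ of inner vertices of degree at least three. Delete the edges of this cycle, draw a new cycle $u_1u_2u_3u_4$ inside the face, and add the edges $u_iv_i$.
\item[(M2)] Contract both edges at an inner vertex of degree two whose neighbors are distinct inner vertices, or perform the inverse operation without creating a vertex of degree one.
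\end{itemize}
A web is \emph{reduced} if each component of $H$ meets the boundary and no sequence of moves, including the empty one, turns $H$ into a graph with parallel edges. This is the bipartite form of Postnikov's notion of a reduced plabic graph~\cite[Sec.~12]{Po}; see also \cite{FLL,MS}. We need two known facts about a reduced graph $H$.
\begin{itemize}
\item[(P1)] It has at most $(m+m')^2/4+1$ faces~\cite[Theorem~12.7]{Po}.
\item[(P2)] If the set $\{s_i:i\in A\}\cup\{t_j:j\notin A'\}$ is consecutive on the boundary circle, then $g_H(A|A')$ is zero or a single monomial~\cite{MS}.
\end{itemize}
(If the polynomial in (P2) is nonzero, the set belongs to the Grassmann necklace of $H$. By~\cite{MS}, the polynomial then vanishes at no nonzero complex weights, so it is a monomial.)

Move (M2) extends uniquely to the multiplicities and preserves $c_W$. After all possible contractions, (P1) and Euler's formula leave finitely many reduced webs of a given type.

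\begin{lemma}\label{reduce}
For each web $W$, the vector $c_W$ is an integer linear combination of the vectors of reduced webs. If $d\le4$, the coefficients can be chosen nonnegative.
\end{lemma}

\begin{proof}
We first compute the effect of (M1), which takes $H$ to $H'$. The resulting formula is a form of the square relation in \cite{CKM,FLL}. Let the edge $v_iv_{i+1}$ have multiplicity $x_i$ and variable $y_i$, with indices modulo $4$. Put
\[
 D=y_1y_3+y_2y_4,\qquad r=x_1+x_2+x_3+x_4-d.
\]
In $H'$, give $u_iu_{i+1}$ weight $y_{i+2}/D$ and $u_iv_i$ weight $1$. Then
\begin{equation}\label{urban}
 g_H(A|A')=D\,g_{H'}(A|A').
\end{equation}
To see this, fix the edges of a matching outside the square. The vertices $v_i$ left to be covered can be all four, an adjacent pair $v_i,v_{i+1}$, or none. The respective contributions are $D,\,y_i,\,1$ in $H$, and $1,\,y_i/D,\,1/D$ in $H'$. In any other case both contributions vanish.

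Multiply $d$ identities \eqref{urban}, and keep the monomials whose exponents outside the square are those of $W$. In $H'$ this forces multiplicity $x_{i-1}+x_i$ on $u_iv_i$, a number between $2$ and $d-1$. The multiplicities on the new square therefore sum to $2d-\sum x_i=d-r$, so $D$ occurs to the power $r$. Expanding $D^r$ in powers of $y_2y_4/(y_1y_3)$ and using \eqref{coef}, we obtain
\begin{equation}\label{square}
 c_W=\sum_{j\ge0}\binom rj c_{W_j}.
\end{equation}
Here $W_j$ has multiplicities
\[
 x_3-r+j,\quad x_4-j,\quad x_1-r+j,\quad x_2-j
\]
on $u_1u_2,u_2u_3,u_3u_4,u_4u_1$, and the terms with a negative multiplicity are omitted. The sum is finite and its coefficients are integers. If $d\le4$, then $r\ge4-d\ge0$, so the coefficients are nonnegative.

Now let $W$ be nonreduced. We use induction on the number of faces, and for a fixed number of faces, on the least number of moves needed to get parallel edges.

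Suppose that a component of $H$ misses the boundary. It contains a cycle, because inner vertices have degree at least two. Deleting it lowers the number of faces, and $c_W$ is a nonnegative integer multiple of the new vector. Assume from now on that there is no such component.

If $H$ has parallel edges of multiplicities $l$ and $l'$, then $l+l'<d$. Merge them into one edge of multiplicity $l+l'$. The new web $W'$ has fewer faces, and $c_W=\binom{l+l'}{l}c_{W'}$.

Otherwise, apply the first move of a shortest sequence leading to parallel edges. The moves preserve the number of faces. For (M2), induction applies at once. For (M1), use \eqref{square}. Each $W_j$ either has graph $H'$, which is one move closer to parallel edges, or loses an edge of the new square under pruning and so has fewer faces. Induction applies in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}(a),(b)]
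Let $\alpha,\beta$ be balanced on $\R$, and let $W$ be a web. By Lemma~\ref{reduce}, $c_W+c^-=c^+$, where $c^-$ and $c^+$ are sums of vectors of reduced webs. Pairing with $\alpha$ and with $\beta$ gives $\alpha(W)+\kappa=\beta(W)+\kappa$, where $\kappa$ is their common value on $c^-$. In case (a) we may take $c^-=0$, and in case (b) we cancel $\kappa$. So $\alpha,\beta$ are balanced on all webs, and Proposition~\ref{suff} applies. Necessity was shown in Section~\ref{sec:nec}.
\end{proof}

Lemmas \ref{toweb}, \ref{real} and \ref{reduce} also give a finite test for inequalities. For $d=2$ its condition is that of \cite{RS,DKK2}.

\begin{corollary}
Let $d\le4$, and let $\alpha,\beta$ be real patterns. The polynomial $\sum_\omega(\alpha(\omega)-\beta(\omega))f(\omega)$ in the vertex weights has nonnegative coefficients for all networks and all $X,Y,X',Y'$ if and only if $\alpha(W)\ge\beta(W)$ for all $W\in\R$.
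\end{corollary}

\begin{proof}[Proof of Theorem~\ref{red}(c)]
With the notation of Section~\ref{sec:ex}, consider the relation
\begin{equation}\label{bad}
 (F^2+U^2+V^2)\,p^{d-6}=(U^2+V^2)\,p^{d-6}
\end{equation}
over $\B$. It has degree $d$, and $\mu=\mu'=(2,d-2,2)$.

\emph{The two sides are balanced on $\R$.} Let $W=(H,x)$ be reduced, and evaluate $p,F,U,V,u,a$ on $g_H$, as polynomials with integer coefficients. By \eqref{coef}, we must show that if $y^x$ occurs in $F^2p^{d-6}$, then it occurs in $U^2p^{d-6}$ or in $V^2p^{d-6}$.

Each coefficient of a product of two values of $g_H$ counts the colorings of a pruned web of degree two. Hence $g_H$ satisfies \eqref{three}, and therefore \eqref{cubic} and its reflection. Writing $R_1=u-a$ and $R_2$ for the reflection of $R_1$, we have
\begin{equation}\label{exch}
 pR_1=U+F,\qquad pR_2=V+F.
\end{equation}
By item~1 of Section~\ref{sec:ex}, $R_1$ has nonnegative coefficients, and each of its monomials gives a web of degree two with matching $M_0$. The same holds for $R_2$ with the reflected matching $\{s_2s_3,t_2t_3,s_1t_1\}$. So $R_1$ and $R_2$ have no monomial in common.

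The three factors of $F$ correspond to the consecutive sets $\{s_2,s_1,t_1\}$, $\{t_3,s_3,s_2\}$ and $\{t_1,t_2,t_3\}$. Suppose that $y^x$ occurs in $F^2p^{d-6}$. By (P2), $F$ is then a single monomial, and $y^x=F^2\pi_1\cdots\pi_{d-6}$ for some monomials $\pi_i$ of $p$.

By \eqref{exch}, $F=\pi\rho_1=\pi'\rho_2$, where $\pi,\pi'$ are monomials of $p$ and $\rho_i$ is a monomial of $R_i$. Since $\rho_1\ne\rho_2$, we have $\pi\ne\pi'$. If $\pi_i\ne\pi$, then $\pi_i\rho_1$ is a monomial of $U+F$ other than $F$. So it occurs in $U$, and $F\pi_i=(\pi_i\rho_1)\pi$ occurs in $Up$. In the same way, if $\pi_i\ne\pi'$, then $F\pi_i$ occurs in $Vp$.

As $d-6\ge3$, either two of $\pi_1,\pi_2,\pi_3$ differ from $\pi$, or two of them differ from $\pi'$. Accordingly, $y^x$ occurs in $U^2p^{d-6}$ or in $V^2p^{d-6}$.

\emph{The relation is not stable.} Take four vertical lines $\ell_1,\ldots,\ell_4$, numbered from left to right and directed upwards. For $i=1,2,3$, put $s_i$ at the bottom of $\ell_i$ and $t_i$ at the top of $\ell_{i+1}$. Add rungs $a_1,a_2$ from $\ell_1$ to $\ell_2$, rungs $b_1,b_2,b_3$ from $\ell_2$ to $\ell_3$, and rungs $h_1,h_2$ from $\ell_3$ to $\ell_4$. From bottom to top, they occupy five levels:
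\[
 b_1;\qquad a_1,h_1;\qquad b_2;\qquad a_2,h_2;\qquad b_3.
\]
The name of each rung also denotes an indeterminate weight at its midpoint, and all other weights are $1$. Listing the flows gives $p=b_1+b_2+b_3$ and
\begin{align*}
 U&=\bigl(a_1(b_2+b_3)+a_2b_3\bigr)\bigl(h_1(b_2+b_3)+h_2b_3\bigr),\\
 V&=\bigl(a_1b_1+a_2(b_1+b_2)\bigr)\bigl(h_1b_1+h_2(b_1+b_2)\bigr).
\end{align*}
Also $F=f(12|23)$ contains the monomials $a_1h_1b_1b_2$ and $a_2h_2b_2b_3$. Hence $F^2p^{d-6}$ contains
\[
 a_1a_2h_1h_2\,b_1b_2^{d-4}b_3.
\]
Every monomial of $U^2$ divisible by $a_2h_2$ is divisible by $b_3^2$, and every monomial of $V^2$ divisible by $a_1h_1$ is divisible by $b_1^2$. So the displayed monomial is absent from the right side of \eqref{bad}, and \eqref{bad} fails in the polynomial semiring over $\B$.
\end{proof}

\noindent{\bf Remark 1.} Stability over $K$ can be stronger than validity for weights in $K$ itself. The product of the Dodgson relations for $f(1|2)f(2|3)$, $f(2|1)f(3|2)$ and $f(12|12)f(23|23)$ has the form $UV=F^2+\cdots$. Hence $F+U+V=U+V$ holds for all FG-functions with real max-plus weights. It is not stable over that semiring, since in the network above $a_1h_1b_1b_2$ occurs in $F$ but in neither $U$ nor $V$. Theorem~\ref{main} does not address this weaker notion.
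\medskip

\noindent{\bf Remark 2.} We do not know whether $\T=\R$ works for $5\le d\le8$. For $d\ge5$ we also do not know whether coefficientwise inequalities admit a finite test, that is, whether the vectors $c_W$ span a polyhedral cone. A cone of this kind in the group algebra of the symmetric group was studied by Stembridge~\cite{St}.

\appendix
\section*{Appendix. Computing a test family}
\refstepcounter{section}

\begin{theorem}
Given a type and sets $X,Y,X',Y'$, one can compute a finite family $\T$ of webs with the following property. For every $K$, relation \eqref{rel} with these sets holds for all semirings $S$ with a homomorphism $K\to S$ and all networks weighted in $S$ if and only if $\alpha,\beta$ are balanced on $\T$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the sequence of loads at the sources in $X\cup Y$; its entries are the $\mu_i$ and $|X|$ copies of $d$. Define $\lambda'$ in the same way for the sinks. A \emph{level} is a sequence $\nu$ of elements of $[d]$ with the same sum as $\lambda$. There are finitely many levels. Let $\Sigma_\nu$ be the set of sequences of subsets of $[d]$ whose sizes are given by $\nu$.

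A \emph{step} from $\nu$ to $\tilde\nu$ replaces a block of consecutive entries, of sum at most $d$, by another block with the same sum. Its matrix is indexed by $\Sigma_\nu\times\Sigma_{\tilde\nu}$. An entry is $1$ if the two sequences agree outside the blocks and the blocks satisfy \eqref{cons}, and is $0$ otherwise. A \emph{ladder} is a sequence of steps starting at $\lambda$, and its matrix $c$ is the product of their matrices.

Drawing each step as a vertex turns a ladder that ends at $\lambda'$ into a network with a load $\xi$. The entries of $c$ are the numbers $N_\xi(\omega)$, together with zeros at the positions that are not terms. By Lemma~\ref{sweep}, every vector $N_\xi$ for the given sets arises in this way. Expansion \eqref{expand} and the comparison of coefficients from Section~\ref{sec:nec} now show that the relation holds if and only if $\alpha,\beta$ are balanced on the webs of all these ladders.

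For each level $\nu$, take the polynomial ring over $\Q$ in two sets of variables $y,z$, each indexed by $\Sigma_\lambda\times\Sigma_\nu$. Let $J_\nu^L$ be the ideal generated by the binomials $y^c-z^c$ of the ladders that end at $\nu$ and have at most $L$ steps. A step with matrix $E$ defines a ring homomorphism by $y^c\mapsto y^{cE}$ and $z^c\mapsto z^{cE}$. The ideal $J_{\tilde\nu}^{L+1}$ is generated by $J_{\tilde\nu}^L$ and the images of the ideals $J_\nu^L$ under the steps into $\tilde\nu$.

Consequently, once $J_\nu^{L+1}=J_\nu^L$ for all $\nu$, the ideals never grow again. Such an $L$ exists by Hilbert's basis theorem, and it can be found by comparing Gr\"obner bases. Extend $\alpha,\beta$ by zero to the positions that are not terms. The proof of Proposition~\ref{fin} then shows that the webs of the ladders that end at $\lambda'$ and have at most $L$ steps form the required family.
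\end{proof}

\end{document}
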